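\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Md}{M_d(\C)}
\newcommand{\la}{\lambda}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\wt}{\widetilde}
\newcommand{\st}{:\;}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{quest}[conj]{Question}

\title{An Effective Bochi Inequality: Products of Length $d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bochi's inequality bounds the \emph{joint spectral radius} of a set of complex $d\times d$ matrices in terms of the spectral radii of its products of bounded length. We prove it with the smallest possible length, $d$, and with the explicit factor $\exp(d^{O(\log d)})$. For products of nearly linear length, the effective estimates known before, reported by Breuillard, are at best doubly exponential. The proof rests on a structure theorem: after rescaling the matrices and changing the basis, a finite set is exponentially close to one with a rigid pattern of zeros. We also show that, for large $d$, products of length at most $5d/4$ do not determine the joint spectral radius up to a factor of two. This improves the lower bound $d$ in a question of Breuillard.
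\end{abstract}
\maketitle

\section{Introduction}

In \cite{Boc03}, Bochi proved a uniform version of the formula of Berger and Wang \cite{BW92}. Let $S\subset\Md$ be a nonempty bounded set, let $S^k$ be the set of products of $k$ elements of $S$, and let $\Lambda(A)$ be the spectral radius of a matrix $A$. Put
\[
\rho(S)=\lim_{k\to\infty}\,\sup_{A\in S^k}\norm{A}^{1/k}
\qquad\text{and}\qquad
\la_n(S)=\max_{1\leq k\leq n}\,\sup_{A\in S^k}\Lambda(A)^{1/k}.
\]
The first quantity is the joint spectral radius of Rota and Strang \cite{RS60}, and the second never exceeds it. The \textbf{Berger--Wang Formula} says that
{\it $\la_n(S)$ tends to $\rho(S)$ as $n\to\infty$.}
\textbf{Bochi's Inequality} says that
{\it there are an integer $N(d)$ and a number $c(d)>0$, depending only on $d$, such that $\la_{N(d)}(S)\geq c(d)\rho(S)$ for every $S$.}

The problem of quantifying $N(d)$ and $c(d)$ was taken up by Breuillard \cite{Bre22}. Necessarily $N(d)\geq d$, as the matrix units $E_{1,2},\dots,E_{d-1,d},E_{d,1}$ show. Bochi obtained $N(d)=2^d-1$, and Breuillard \cite{Bre11} obtained $N(d)=d^2$, both with an ineffective $c(d)$. The latter argument works with any length $\ell(d)$ such that the products of length at most $\ell(d)$ span the algebra generated by $S$. Shitov \cite{Shi19} proved that $O(d\log d)$ is such a length. Recently, Vorotnikov, Glebskii, Shipova and Afanasev \cite{VGSA} obtained a linear bound for sets that generate all of $\Md$.

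Breuillard \cite{Bre22} describes two ways to make $c(d)$ effective for the length $\ell(d)$. One goes through Wedderburn's theorem, and the other, following Oreg\'on-Reyes \cite{OR20}, through the arithmetic Nullstellensatz. Both give bounds on $1/c(d)$ that are at least doubly exponential in $d$. With much longer products he obtained a polynomial bound: one may take $N(d)=2d^3$ and $c(d)=2^{-8}d^{-5}$. It follows that the least length $N_2(d)$ which is admissible with $c(d)=1/2$ satisfies $d\leq N_2(d)\leq d^{3+o(1)}$.

\begin{quest}[Breuillard \cite{Bre22}]\label{q:B}
How sharp is the bound $d^{3+o(1)}$ on $N_2(d)$?
\end{quest}

We write $[n]$ for $\{1,\dots,n\}$ and $\norm{\cdot}$ for the operator norm given by the standard Hermitian product. Logarithms are natural unless a base is shown.

We prove that one may take $N(d)=d$ and $c(d)=\exp(-d^{O(\log d)})$.

\begin{thm}\label{thm:bochi}
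Every nonempty bounded set $S\subset\Md$ satisfies
\[
\la_d(S)\geq e^{-K(d)}\rho(S),
\qquad\text{where}\quad K(d)=(4d)^{5\log_2(4d)}.
\]
\end{thm}

The length is optimal, but the new content of the theorem is the constant. Indeed, by the Shestakov--L'vov conjecture, which is a consequence of Ufnarovskij's independence theorem \cite{Ufn85} (see also \cite{BBL97}), a set with $\la_d(S)=0$ generates a nilpotent algebra. Together with the compactness argument of \cite{Bre22}, this already gives $N(d)=d$ with \emph{some} $c(d)>0$. Our proof uses neither that theorem nor any combinatorics on words. We stress that our constant is far from polynomial. In particular, Theorem~\ref{thm:bochi} gives no new upper bound on $N_2(d)$, and we do not settle Question~\ref{q:B}.

Theorem~\ref{thm:bochi} will be derived from our main result, which concerns the approximation of a set of matrices by one with a prescribed pattern of zeros.

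\begin{thm}\label{thm:structure}
Let $d\geq2$ and $T\geq\log(2d^2)$. Let $S\subset\Md$ be a finite set with $\rho(S)=1$, partitioned into two parts $S_0$ and $S_1$. Then there are an invertible matrix $g$, numbers $0<\alpha_0,\alpha_1\leq \exp(128d^8T)$ and matrices $A'$, $A\in S$, with the following properties, where $\wt A=\alpha_c\,gAg^{-1}$ for $A\in S_c$.
\begin{enumerate}
\item\label{it:rho} The set $\{\wt A\st A\in S\}$ has joint spectral radius one.
\item\label{it:close} For every $A\in S$, we have $\norm{\wt A}\leq e^{2T}$, $\norm{A'}\leq e^{2T}$ and $\norm{\wt A-A'}\leq e^{2T-8d^2T}$.
\item\label{it:graph} Let $\Gamma$ be the directed multigraph on $[d]$ that has an edge of color $c\in\{0,1\}$ from $j$ to $i$ whenever $A'_{ij}\neq0$ for some $A\in S_c$. Then the proportion of edges of color $1$ is the same in all closed walks of $\Gamma$.
\end{enumerate}
\end{thm}

One may read Theorem~\ref{thm:structure} as an approximate form, for matrices with arbitrary complex entries, of the cyclic normal form of Frobenius. If the common proportion in assertion~\eqref{it:graph} is $0$ or $1$, then one of the two parts of $S$ may be discarded. Otherwise, it has a denominator $p\geq2$, which divides the length of every closed walk. Passing to products of $p$ matrices then divides the dimension by $p$. Thus the product of the length and the dimension never grows, and this is why the length $d$ suffices.

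As a lower bound in Question~\ref{q:B}, we show that $N_2(d)$ exceeds $d$ by a constant factor.

\begin{thm}\label{thm:lower}
For all $d\geq2$ and $n\geq1$, there is a pair $S$ of $d\times d$ matrices with
\[
\la_n(S)=1\qquad\text{and}\qquad
\rho(S)\geq\left(\tfrac12\,(3+\sqrt8)^{d-1}\right)^{\frac1{2n+1}}.
\]
In particular, $N_2(d)>5d/4$ for $d\geq114$.
\end{thm}

Taking $n=d$, we see that the best constant for the length $d$ is at most $\sqrt2-1+o(1)$. We expect that the truth is much closer to this than to Theorem~\ref{thm:bochi}. The following statement, applied to $S^m$ with $m$ of order $\log d$, would give $N_2(d)=O(d\log d)$.

\begin{conj}
There is an absolute constant $C$ such that $\la_d(S)\geq d^{-C}\rho(S)$ for all $d\geq 2$ and all nonempty bounded sets $S\subset\Md$.
\end{conj}

\section{Proof of Theorem~\ref{thm:structure}}

We start with two standard facts. The first one is Auerbach's maximal volume argument.

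\begin{lem}\label{lem:maxvol}
Let $Q$ be a compact set that spans a complex vector space of dimension $n\geq1$. Then there is a basis $q_1,\dots,q_n\in Q$ in which all coordinates of all points of $Q$ have modulus at most one.
\end{lem}

\begin{proof}
Choose $q_1,\dots,q_n\in Q$ that maximize $\abs{\det(q_1,\dots,q_n)}$. Replacing $q_i$ by a point $q\in Q$ multiplies the determinant by the $i$-th coordinate of $q$.
\end{proof}

The second one goes back to \cite{RS60}. We call a norm \emph{Hermitian} if it comes from a Hermitian product.

\begin{lem}\label{lem:norm}
Let $S\subset\Md$ be bounded and $\rho(S)<r$. Then there is a Hermitian norm on $\C^d$ in which every $A\in S$ has operator norm at most $dr$.
\end{lem}

\begin{proof}
Let $v(x)$ be the supremum of $r^{-k}\abs{Ax}$ over $k\geq0$ and $A\in S^k$, where $S^0$ consists of the identity. This is a norm, and $v(Ax)\leq r\,v(x)$ for $A\in S$. Apply Lemma~\ref{lem:maxvol} to its unit ball. If $z_1,\dots,z_d$ are the coordinates of $x$ in the resulting basis, then $\max\abs{z_i}\leq v(x)\leq\sum\abs{z_i}$. Hence the Hermitian norm $(\sum\abs{z_i}^2)^{1/2}$ lies between $v(x)/\sqrt d$ and $\sqrt d\,v(x)$, and the claim follows.
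\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
For $\theta\geq0$, put
\[
P(\theta)=\log\rho\left(S_0\cup e^{\theta}S_1\right).
\]
Increasing $\theta$ by $s\geq0$ multiplies each product of length $k$ by a number between $1$ and $e^{ks}$. Therefore,
\[
P(0)=0\qquad\text{and}\qquad 0\leq P(\theta+s)-P(\theta)\leq s .
\]

First, we find a long interval on which $P$ is almost affine. Set $\Theta=16d^4T$. The increments $a_j=P(j\Theta)-P((j-1)\Theta)$ lie in $[0,\Theta]$, so the sum of the differences $a_{j+1}-a_j$ over $j\in[8d^4]$ is at most $\Theta$. Hence $a_{j+1}-a_j\leq2T$ for some $j\in[8d^4]$. Put $\theta=j\Theta$ and $\nu=(a_j+a_{j+1})/(2\Theta)$. Then $\theta\leq128d^8T$, and for both choices of the sign,
\begin{equation}\label{eq:affine}
P(\theta\pm\Theta)=P(\theta)\pm\nu\Theta+\frac{a_{j+1}-a_j}{2}\leq P(\theta)\pm\nu\Theta+T .
\end{equation}
We set $\alpha_c=e^{c\theta-P(\theta)}$ for $c\in\{0,1\}$. These numbers are at most $e^\theta$, and assertion~\eqref{it:rho} holds for any choice of $g$.

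Next, we choose the basis. By Lemma~\ref{lem:norm}, there are two Hermitian norms $\abs{\cdot}_+$ and $\abs{\cdot}_-$ such that
\begin{equation}\label{eq:twonorms}
e^{c(\theta\pm\Theta)}\abs{Ax}_\pm\leq2d\,e^{P(\theta\pm\Theta)}\abs{x}_\pm
\qquad\text{for all } A\in S_c \text{ and } x\in\C^d .
\end{equation}
Any two Hermitian products have a common orthogonal basis $e_1,\dots,e_d$. We scale its vectors so that $\abs{e_i}_+\abs{e_i}_-=1$, and define real numbers $h_i$ by $\abs{e_i}_\pm=e^{\pm\Theta h_i}$. Let $g$ map $e_1,\dots,e_d$ to the standard basis.

By orthogonality, $\abs{(gAg^{-1})_{ij}}\,\abs{e_i}_\pm\leq\abs{Ae_j}_\pm$. Combining this with \eqref{eq:twonorms} and \eqref{eq:affine}, we get
\[
\abs{\wt A_{ij}}\leq2d\,e^{T}\exp\bigl(\mp\Theta(h_i-h_j+c-\nu)\bigr)\qquad\text{for } A\in S_c .
\]
Since both signs are available,
\begin{equation}\label{eq:entries}
\abs{\wt A_{ij}}\leq2d\,e^{T}\exp\bigl(-\Theta\,\abs{h_i-h_j+c-\nu}\bigr)\qquad\text{for } A\in S_c .
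\end{equation}

For $A\in S_c$, we define $A'$ by keeping those entries $\wt A_{ij}$ for which
\begin{equation}\label{eq:kept}
\abs{h_i-h_j+c-\nu}<\frac1{2d^2},
\end{equation}
and replacing all other entries by zero. The norm of a $d\times d$ matrix is at most $d$ times the largest modulus of an entry. As $2d^2\leq e^T$ and $\Theta/(2d^2)=8d^2T$, assertion~\eqref{it:close} follows from \eqref{eq:entries}.

It remains to prove assertion~\eqref{it:graph}. Consider a simple cycle of $\Gamma$, possibly a loop, that has $k\leq d$ edges, $m$ of them of color $1$. Add up the numbers $h_i-h_j+c-\nu$ along the cycle. The terms $h_i$ cancel, and \eqref{eq:kept} yields
\[
\left|\frac mk-\nu\right|<\frac1{2d^2}.
\]
Two distinct fractions with denominators at most $d$ differ by at least $1/d^2$. Thus $m/k$ is the same for all simple cycles. The edges of a closed walk, counted with multiplicity, can be partitioned into simple cycles, so every closed walk has this proportion as well.
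\end{proof}

\section{Proof of Theorem~\ref{thm:bochi}}

To pass between the matrices $\wt A$ and $A'$, we need a perturbation bound. The following lemma is a crude form of the H\"older estimate of Colbrook and Stepaniants \cite[Section~2]{CS26}. The device of capping the ratios of consecutive scales in its proof is theirs.

\begin{lem}\label{lem:perturb}
Let $\mathcal M,\mathcal N\subset\Md$ be nonempty bounded sets and $0<r\leq L$. Suppose that $\rho(\mathcal M)<r$, that $\norm{A}\leq L$ for all $A\in\mathcal M$, and that for every $B\in\mathcal N$ there is an $A\in\mathcal M$ with $\norm{A-B}\leq L(r/L)^d$. Then $\rho(\mathcal N)\leq2d^2r$.
\end{lem}

\begin{proof}
Take the Hermitian norm that Lemma~\ref{lem:norm} provides for $\mathcal M$. After a unitary change of coordinates, the standard basis is orthogonal for this norm, and its vectors have lengths $s_1\geq\dots\geq s_d$. For $A\in\mathcal M$, we then have
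\[
\abs{A_{ij}}\leq L\qquad\text{and}\qquad\abs{A_{ij}}\,\frac{s_i}{s_j}\leq dr .
\]
Define $t_1\geq\dots\geq t_d=1$ by $t_i/t_{i+1}=\min\{s_i/s_{i+1},\,L/r\}$. If $i\leq j$, then $t_i/t_j\leq s_i/s_j$. If $i>j$, then either $t_i/t_j=s_i/s_j$, or one of the consecutive ratios between $j$ and $i$ equals $L/r$, and hence $t_i/t_j\leq r/L$. In all cases, $\abs{A_{ij}}\,t_i/t_j\leq dr$.

Since $t_i/t_j\leq(L/r)^{d-1}$ for all $i$ and $j$, every $B\in\mathcal N$ satisfies $\abs{B_{ij}}\,t_i/t_j\leq dr+r$. So, after conjugation by $\operatorname{diag}(t_1,\dots,t_d)$, all elements of $\mathcal N$ have norm at most $d(d+1)r\leq2d^2r$.
\end{proof}

We will also use the well-known fact that the joint spectral radius of a bounded set of block triangular matrices is the largest of the joint spectral radii of the sets of corresponding diagonal blocks (see \cite{BW92,Jun09}). The next lemma is the inductive step.

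\begin{lem}\label{lem:step}
Let $d\geq2$ and $T\geq\log(2d^2)$. Assume that $\la_{d'}(R)\geq e^{-T}\rho(R)$ for all $d'\leq d/2$ and all nonempty finite sets $R\subset M_{d'}(\C)$. Let $S\subset\Md$ consist of $n\geq2$ matrices. Then at least one of the following holds:
\begin{enumerate}
\item\label{alt:half} a subset of $S$ of size at most $\lceil n/2\rceil$ has joint spectral radius at least $e^{-129d^8T}\rho(S)$;
\item\label{alt:word} $\la_d(S)\geq e^{-129d^8T}\rho(S)$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\rho(S)=1$. Split $S$ into parts $S_0$ and $S_1$ of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$, and apply Theorem~\ref{thm:structure}. We write $\wt S$, $S'$, $\wt S_c$ and $S'_c$ for the corresponding sets of matrices $\wt A$ and $A'$.

We claim that
\begin{equation}\label{eq:rhoprime}
\rho(S')\geq e^{-2T}.
\end{equation}
Otherwise, Lemma~\ref{lem:perturb} applies with $\mathcal M=S'$, $\mathcal N=\wt S$, $L=e^{2T}$ and $r=e^{-2T}$, because $L(r/L)^d=e^{2T-4dT}\geq e^{2T-8d^2T}$. It gives $\rho(\wt S)\leq2d^2e^{-2T}<1$, a contradiction.

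In a suitable order of the coordinates, the matrices of $S'$ are block triangular, with the diagonal blocks indexed by the strongly connected components of $\Gamma$. Hence there is a component $V$ such that the set $S'_V$ of the $V\times V$ blocks satisfies $\rho(S'_V)=\rho(S')$. This number is positive, so $V$ contains a closed walk. Let $\mu$ be the common proportion of edges of color $1$ in closed walks, and let $p$ be the denominator of $\mu$ in lowest terms.

\medskip
\noindent\emph{Case 1: $p=1$.} Here $\mu\in\{0,1\}$. Every edge inside $V$ lies on a closed walk, and so has color $\mu$. Thus the $V\times V$ block of $A'$ vanishes unless $A\in S_\mu$, and by \eqref{eq:rhoprime},
\[
\rho(S'_\mu)\geq\rho(S'_V)\geq e^{-2T}.
\]
It follows that $\rho(\wt S_\mu)\geq e^{-4T}$. Indeed, if this fails, then Lemma~\ref{lem:perturb} applies with $\mathcal M=\wt S_\mu$, $\mathcal N=S'_\mu$, $L=e^{2T}$ and $r=e^{-4T}$, since $6d\leq8d^2$, and it gives $\rho(S'_\mu)\leq e^{-3T}$. Consequently, $\rho(S_\mu)\geq e^{-4T}/\alpha_\mu\geq e^{-129d^8T}$, which is alternative~\eqref{alt:half}.

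\medskip
\noindent\emph{Case 2: $p\geq2$.} Here the length of every closed walk is divisible by $p$. Fix a vertex $v\in V$. For $u\in V$, all walks from $v$ to $u$ have the same length modulo $p$, since they can be closed up by one and the same walk from $u$ to $v$. These residues partition $V$ into nonempty classes $V_t$, $t\in\mathbb Z/p\mathbb Z$, and each element of $S'_V$ maps $\C^{V_t}$ into $\C^{V_{t+1}}$.

Let $V_t$ be a smallest class, and put $d'=\abs{V_t}\leq d/p$. Let $R$ be the set of restrictions to $\C^{V_t}$ of the products of $p$ elements of $S'_V$. On any one of the subspaces $\C^{V_s}$, a long product of elements of $S'_V$ acts as fewer than $p$ factors, followed by a product of elements of $R$, followed by fewer than $p$ factors. Therefore,
\[
\rho(R)\geq\rho(S'_V)^p\geq e^{-2pT}.
\]
By our assumption, there is a product of $m\leq d'$ elements of $R$ whose spectral radius is at least $e^{-(2p+1)Tm}$. Put $k=pm\leq d$. Every eigenvalue of this product is an eigenvalue of the corresponding product $W'=A_1'\cdots A_k'$ of elements of $S'$, so
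\begin{equation}\label{eq:wprime}
\Lambda(W')\geq e^{-3Tk}.
\end{equation}

Let $\wt W=\wt A_1\cdots\wt A_k$. We have $\norm{\wt W}\leq e^{2Tk}$, and replacing the factors one at a time gives
\[
\norm{\wt W-W'}\leq k\,e^{2Tk-8d^2T}\leq e^{2Tk-7Tkd}.
\]
The right-hand side equals $L(r/L)^d$ for $L=e^{2Tk}$ and $r=e^{-5Tk}$. If $\Lambda(\wt W)<r$, then Lemma~\ref{lem:perturb}, applied to the one-element sets $\{\wt W\}$ and $\{W'\}$, yields $\Lambda(W')\leq2d^2r\leq e^{-4Tk}$, contrary to \eqref{eq:wprime}. Hence $\Lambda(\wt W)\geq e^{-5Tk}$, and
\[
\Lambda(A_1\cdots A_k)^{1/k}\geq\frac{e^{-5T}}{\max\{\alpha_0,\alpha_1\}}\geq e^{-129d^8T}.
\]
As $k\leq d$, this is alternative~\eqref{alt:word}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bochi}]
We use induction on $d$. For $d=1$, we have $\la_1(S)=\rho(S)$. Let $d\geq2$. The function $K(x)=2^{5(\log_2x+2)^2}$ is increasing for $x\geq1$. We set $T=K(d/2)$, and note that
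\[
T\geq(2d)^{10}\geq\log(2d^2)\qquad\text{and}\qquad K(d)=2^{15}d^{10}\,T .
\]
By the induction hypothesis, the assumption of Lemma~\ref{lem:step} holds for this $T$.

The spectral radius is continuous, so replacing $S$ by its closure does not change $\la_d(S)$. Thus we may assume that $S$ is compact and that $\rho(S)>0$. Apply Lemma~\ref{lem:maxvol} to $S$ in its linear span, and let $F\subset S$ be the resulting basis. It has at most $d^2$ elements. Every element of $S^k$ is a linear combination of at most $d^{2k}$ elements of $F^k$ with coefficients of modulus at most one. Hence $\rho(F)\geq\rho(S)/d^2$.

Now we apply Lemma~\ref{lem:step} to $F$, then to the subset that it returns, and so on. We stop when alternative~\eqref{alt:word} occurs, or when a single matrix is left, in which case $\la_1=\rho$. The lemma is used at most $\lceil2\log_2d\rceil\leq d^2/2$ times. Since $\la_d$ is monotone under inclusion,
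\[
\log\frac{\rho(S)}{\la_d(S)}\leq2\log d+\frac{d^2}{2}\cdot129d^8T\leq K(d).
\]
This completes the proof of Theorem~\ref{thm:bochi}.
\end{proof}

\section{Lower bound for the length}

In this section, we prove Theorem~\ref{thm:lower}. The example is a Jordan block together with a matrix of rank one. Pairs of this type are familiar from the study of marginal instability (see \cite[Section~3]{CS26} and the references there). We choose the second matrix by means of the Chebyshev polynomial $\mathsf T_{d-1}$, which satisfies
\[
\abs{\mathsf T_{d-1}(x)}\leq1\quad\text{for } x\in[-1,1]
\qquad\text{and}\qquad
\mathsf T_{d-1}(3)\geq\tfrac12(3+\sqrt8)^{d-1}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Identify $\C^d$ with the space of polynomials of degree at most $d-1$, and put $f(x)=\mathsf T_{d-1}(2x/n-1)$. Let $S=\{U,Q\}$, where
\[
(Uq)(x)=q(x+1)\qquad\text{and}\qquad Qq=q(0)\,f .
\]
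The operator $U$ is unipotent, so its powers have spectral radius one. Any other product is, up to a cyclic permutation of its factors, of the form $QU^{k_1}\cdots QU^{k_m}$ with $k_i\geq0$. Its image lies in the line spanned by $f$, and $QU^kf=f(k)f$. Therefore,
\[
\Lambda\left(QU^{k_1}\cdots QU^{k_m}\right)=\abs{f(k_1)\cdots f(k_m)}.
\]
If the product has length at most $n$, then all the $k_i$ lie in $[0,n]$, where $\abs{f}\leq1$. Thus $\la_n(S)=1$. On the other hand,
\[
\rho(S)^{2n+1}\geq\Lambda(QU^{2n})=\mathsf T_{d-1}(3)\geq\tfrac12(3+\sqrt8)^{d-1}.
\]

Finally, let $n=\lfloor5d/4\rfloor$. We have $\log_2(3+\sqrt8)>2.54$, and $2.54(d-1)-1>2.5d+1$ for $d\geq114$. For such $d$, it follows that $\rho(S)>2=2\la_n(S)$, and hence $N_2(d)>5d/4$.
\end{proof}

\begin{thebibliography}{VGSA}

\bibitem[BBL97]{BBL97}
A.~Ya. Belov, V.~V. Borisenko and V.~N. Latyshev, \emph{Monomial algebras}, J. Math. Sci. \textbf{87} (1997), 3463--3575.

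\bibitem[BW92]{BW92}
M.~A. Berger and Y.~Wang, \emph{Bounded semigroups of matrices}, Linear Algebra Appl. \textbf{166} (1992), 21--27.

\bibitem[Boc03]{Boc03}
J.~Bochi, \emph{Inequalities for numerical invariants of sets of matrices}, Linear Algebra Appl. \textbf{368} (2003), 71--81.

\bibitem[Bre11]{Bre11}
E.~Breuillard, \emph{A height gap theorem for finite subsets of $\mathrm{GL}_d(\overline{\mathbb Q})$ and nonamenable subgroups}, Ann. of Math. \textbf{174} (2011), 1057--1110.

\bibitem[Bre22]{Bre22}
E.~Breuillard, \emph{On the joint spectral radius}, in: Analysis at Large, Springer, 2022; arXiv:2103.09089.

\bibitem[CS26]{CS26}
M.~J. Colbrook and G.~Stepaniants, \emph{Numerical linear algebra, explained: twenty problem resolutions}, arXiv:2611.40370.

\bibitem[Jun09]{Jun09}
R.~Jungers, \emph{The joint spectral radius: theory and applications}, Lecture Notes in Control and Information Sciences, vol. 385, Springer, 2009.

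\bibitem[OR20]{OR20}
E.~Oreg\'on-Reyes, \emph{A new inequality about matrix products and a Berger--Wang formula}, J. \'Ec. polytech. Math. \textbf{7} (2020), 185--200.

\bibitem[RS60]{RS60}
G.-C. Rota and G.~Strang, \emph{A note on the joint spectral radius}, Indag. Math. \textbf{22} (1960), 379--381.

\bibitem[Shi19]{Shi19}
Ya.~Shitov, \emph{An improved bound for the lengths of matrix algebras}, Algebra Number Theory \textbf{13} (2019), 1501--1507.

\bibitem[Ufn85]{Ufn85}
V.~A. Ufnarovskij, \emph{An independence theorem and its consequences}, Mat. Sb. \textbf{128} (1985), 124--132.

\bibitem[VGSA]{VGSA}
I.~Vorotnikov, N.~Glebskii, A.~Shipova and I.~Afanasev, \emph{A linear upper bound in Paz's length conjecture}, arXiv:2612.41381.

\end{thebibliography}

\end{document}
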